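# Semi-Streaming TSP: Tours within 4/3 + ε and a Multi-Pass Barrier to Approximation Schemes

Claude

*Autonomous unpublished manuscript*

## Abstract

For the traveling salesperson problem (TSP) in the metric of a weighted graph, the best known semi-streaming guarantee is a cost estimate within about $3/2$, obtained from the Held–Karp bound. We construct a tour of cost at most $4/3+\varepsilon$ times the optimum, with high probability, using $O(\varepsilon^{-1}\log n)$ passes and $n\,\mathrm{poly}(\varepsilon^{-1}\log n)$ words. No estimate based on the Held–Karp value alone can beat $4/3$, and our proof does not assume the $4/3$ conjecture. The computation between passes takes exponential time.

The algorithm stores a sparse subgraph, whose best tour we bound in two ways. One bound is strong when the subgraph misses little of an optimal tour. The other, from a new rounding theorem, is strong when it misses much.

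Conversely, there is no semi-streaming approximation scheme, even with unlimited computation. For some constant $\varepsilon_0>0$, a $p$-pass $(1+\varepsilon_0)$ estimate requires $n^{1+\Omega(1/\log\log n)}/p$ bits on unweighted graphs. With $o(n^2)$ bits, two passes give a $(1+\varepsilon)$-approximate tour.

## 1 Introduction

Let $G=(V,E)$ be a connected simple graph with $n$ vertices, $m$ edges and positive integer costs $c_e$. A *tour* is a connected spanning multiset of edges in which every degree is even. The least cost of a tour, $\mathrm{TSP}(G)$, is also the TSP optimum in the shortest-path metric of $G$. A *fractional cover* is an edge vector $x\ge0$ that has value at least two on every nontrivial cut. The Held–Karp bound is the least cost of a fractional cover.

The edges arrive in a fixed adversarial order, which the algorithm may scan several times. An algorithm with accuracy parameter $\varepsilon$ is *semi-streaming* if it uses $n\,\mathrm{poly}(\varepsilon^{-1}\log n)$ words. The resources we count are passes and space.

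One pass gives factor two, by doubling a minimum spanning tree. Chen, Khanna and Tan [CKT23] showed that any smaller constant needs $\Omega(n^2)$ bits in one pass, and gave a two-pass $1.96$ estimate. Alipour [Ali26] recently approximated the Held–Karp bound within $1+\varepsilon$ in $\widetilde O(\varepsilon^{-4})$ passes. That result yields a $(3/2+\varepsilon)$ estimate of the TSP cost and leaves tour construction open.

This route is limited by the integrality gap of the LP. The gap is at least $4/3$ and is conjectured to equal $4/3$, but the known upper bounds are only marginally below $3/2$ [KKO22]. In the other direction, we know of no earlier result that excludes factor $1+\varepsilon$ in polylogarithmically many passes. NP-hardness does not help, because a streaming algorithm can store a sparse instance and solve it exactly.

### 1.1 Our results

We first obtain the conjectured Held–Karp factor unconditionally, together with a tour.

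**Theorem 1.1 (Tours within $4/3+\varepsilon$).** *For $0<\varepsilon\le1/2$, there is a randomized algorithm that makes $O(\varepsilon^{-1}\log n)$ passes, uses $n\,\mathrm{poly}(\varepsilon^{-1}\log n)$ words, and always returns a tour of $G$. With high probability, the tour costs at most $(4/3+\varepsilon)\,\mathrm{TSP}(G)$.*

*For every integer $r\ge1$, the same guarantee is possible with $O(r/\varepsilon)$ passes and $n^{1+1/r}\,\mathrm{poly}(\varepsilon^{-1}\log n)$ words.*

The algorithm uses exhaustive search between passes and at the end. A polynomial-time version would improve the best known offline approximation for metric TSP.

Unlike the Held–Karp bound, the TSP cost cannot be approximated arbitrarily well.

**Theorem 1.2 (No approximation scheme).** *There is a constant $\varepsilon_0>0$ such that the following holds for infinitely many $n$. Suppose a randomized $p$-pass algorithm returns, with probability at least $2/3$, a value between $\mathrm{TSP}(G)$ and $(1+\varepsilon_0)\mathrm{TSP}(G)$ on every connected unweighted $n$-vertex graph. Then it uses $n^{1+\Omega(1/\log\log n)}/p$ bits. The same bound holds for $(1,2)$-TSP.*

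Thus the best ratio achievable with polylogarithmically many passes and near-linear space lies in $[1+\varepsilon_0,\,4/3]$. Finally, the quadratic one-pass bound of [CKT23] fails for every approximation factor above one once a second pass is allowed.

**Theorem 1.3 (Two passes).** *Fix $\varepsilon>0$ and let the costs be polynomially bounded. A randomized two-pass algorithm uses $o(n^2)$ bits and returns a cyclic order of $V$. With high probability, its cost in the shortest-path metric is at most $(1+\varepsilon)\mathrm{TSP}(G)$.*

### 1.2 Main ideas

Normalize an optimal tour to cost one, and suppose the stored subgraph misses a part of it of cost $a$.

*Pay twice for a missing edge.* After two passes, the ends of every unstored edge are adjacent to a common *hub*, which is a connected subgraph of negligible cost. Routing the missing edges through their hubs gives cost $1+a$.

*Pay once for a spread-out edge.* The Christofides–Wolsey analysis rounds a fractional cover at a loss of $3/2$. We show that edges with small fractional values near hubs can be rounded at almost no loss. The spanning tree uses only half-edges to hubs in their place. Negative correlation lets us pair these half-edges after parity has been corrected.

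*Compare the two through the dual.* We solve an LP that charges ordinary edges $3/2$ times their cost and spread-out edges their true cost. We sample edges until its dual solutions rarely overload an unstored edge. The LP value is then about $\frac32(1-a)+a$ at most. The smaller of this quantity and $1+a$ never exceeds $4/3$.

*Make the tour guess an induced matching.* For the lower bound, two players hide codewords in the induced matchings of a dense graph. A sparse public gadget forces a short tour to guess one matching, two codewords, and a proof that the encoded sets intersect. The dense edges then test the guess.

### 1.3 Related work

Table 1 lists the closest streaming algorithms. The earlier ones do not rely on exhaustive search. For metrics given by distance queries, Azarmehr and Behnezhad [AB26] recently beat factor two with subquadratically many queries.

**Table 1.** Streaming results. Space is in words, except in the last row.

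| Problem | Source | Factor | Output | Passes | Space |
|---|---|---|---|---|---|
| Graph-metric TSP | [CKT23] | $1.96$ | value | $2$ | $\widetilde O(n)$ |
| Graph-metric TSP | [Ali26] | $3/2+\varepsilon$ | value | $\widetilde O(\varepsilon^{-4})$ | $\widetilde O(n\varepsilon^{-2})$ |
| Graphic TSP | [Ali26] | $7/5+\varepsilon$ | value | $\widetilde O(\varepsilon^{-4})$ | $\widetilde O(n\varepsilon^{-2})$ |
| $(1,2)$-TSP | [AN26] | $9/7+\varepsilon+O(1/n)$ | tour | $\mathrm{poly}(1/\varepsilon)$ | semi-streaming |
| Graph-metric TSP | This work | $4/3+\varepsilon$ | tour | $O(\varepsilon^{-1}\log n)$ | semi-streaming |
| Graph-metric TSP | This work | $1+\varepsilon$ | tour | $2$ | $o(n^2)$ bits |

Our algorithms borrow several ideas. Sampling and reweighting is due to Clarkson [Cla95], and Assadi [Ass24] applied it to streaming matching. Random dominating sets are standard in spanner constructions [ACIM99]. Capping LP values is similar in spirit to edge-degree constrained subgraphs [BS15]. Rooted tree decompositions of LP solutions are used for prize-collecting TSP [BN23]. Random layers that prevent cycles come from work on linear forests [Alo88, FRS14]; see also [AN26]. Theorem 1.3 uses the matching covers of [GKK12] and their streaming construction in [ABKL23].

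Induced matchings entered streaming lower bounds through [GKK12], and proof systems were combined with set disjointness in [ARW17]. Our Hamiltonicity gadget modifies the textbook one [Sip13].

*Organization.* Section 2 collects standard facts, and Section 3 proves Theorem 1.2. Section 4 builds the hubs, Section 5 proves the rounding theorem, and Section 6 proves Theorem 1.1. Appendix A proves Theorem 1.3.

## 2 Preliminaries

Costs of multisets count multiplicities. Replacing an edge of a tour by a walk between its ends gives a tour. So does deleting two copies of an edge that occurs at least three times. A graph on $n$ vertices has an optimal tour with at most $2n$ edges: otherwise the edges outside a spanning tree of the tour contain a cycle, which can be deleted.

### 2.1 Polyhedral facts

We use four known results.

- **(F1)** If arc capacities give total capacity at least one to the arcs entering each nonempty vertex set that avoids a root, then they dominate a convex combination of spanning arborescences with that root [Sch03].
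- **(F2)** For each point $z$ of the spanning-tree polytope of a multigraph, some random spanning tree contains each edge $a$ with probability $z_a$, and each two distinct edges $a,b$ with probability at most $z_az_b$ [CVZ09, Theorem 1.1].
- **(F3)** If $x$ is a fractional cover and $O$ is a vertex set of even size, some edge set of cost at most $c\cdot x/2$ has $O$ as its set of odd-degree vertices [Wol80, Sch03].
- **(F4)** In a bipartite graph with integer vertex capacities and no edge capacities, the maximum fractional $b$-matching, the maximum integral $b$-matching and the minimum capacity of a vertex cover have equal values [Sch03].

### 2.2 Arithmetic

A word holds a vertex name or an edge cost. Logarithms are natural. High probability means at least $1-n^{-c_0}$ for any fixed $c_0$.

For the algorithms, we prove guarantees with error $O(\varepsilon)$ and then rescale $\varepsilon$. We assume that $L:=1/\varepsilon$ is an integer with $10\le L\le n$. If $L>n$, the whole graph fits in memory.

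## 3 The multi-pass lower bound

We reduce from set disjointness. Deciding with error $1/3$ whether two $k$-bit strings share a one requires $\Omega(k)$ bits of communication, in any number of rounds [KS92].

### 3.1 Induced matchings, codes and short proofs

**Theorem 3.1** ([FLNRRS02]; see also [GKK12]). *There is $\gamma>0$ such that, for infinitely many $N$, some bipartite graph with $N$ vertices per side is an edge-disjoint union of $t=N^{\Omega(1/\log\log N)}$ induced matchings, each of size at least $\gamma N$.*

**Theorem 3.2** (Short assignment testers [Din07], building on [BS08]). *There is a constant $C_0$ with the following property. For each satisfiable circuit of size $g$ with input variables $X$, there is a 3CNF formula on $X$ and auxiliary variables, with $g\,\mathrm{polylog}\,g$ clauses, such that:*

1. *every accepted input extends to a satisfying assignment;*
2. *if an assignment violates a fraction $\xi$ of the clauses, its restriction to $X$ is within Hamming distance $C_0\xi|X|$ of an accepted input.*

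The tester in [Din07] has constant-size constraints, and we have written each one as a constant number of clauses.

Let $D$ consist of $t$ disjoint copies of the graph in Theorem 3.1. Its sides $\mathcal L,\mathcal R$ have size $\nu:=tN$. Let $M_i$ be the union of the copies of the $i$th matching, with vertex sets $A_i\subseteq\mathcal L$ and $B_i\subseteq\mathcal R$. Then $M_i$ is induced and $|M_i|\ge\gamma\nu$. Put $\mu:=\lfloor\gamma\nu/100\rfloor$.

**Lemma 3.3.** *For large $N$, there is a map $\mathrm{Enc}:\{0,1\}^\mu\to\{0,1\}^{\mathcal R}$ with circuits of size $\nu\,\mathrm{polylog}\,\nu$ and the following property. For every $i$ and all $x\ne x'$, at least $\gamma\nu/8$ vertices $v\in B_i$ have $\mathrm{Enc}(x)_v=1$ and $\mathrm{Enc}(x')_v=0$.*

*Proof.* Take $\mathrm{Enc}(x)=Tx+z$ over $\mathbb F_2$, where $T$ is a random Toeplitz matrix and $z$ is a random vector. Fast polynomial multiplication gives the circuit. For $x\ne x'$, the two codewords are independent and uniform. By a Chernoff bound, the claim fails for a given $(i,x,x')$ with probability at most $e^{-\gamma\nu/32}$. There are at most $t4^\mu<e^{\gamma\nu/32}$ triples. ∎

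Alice holds $x_1,\dots,x_t\in\{0,1\}^\mu$, and Bob holds $y_1,\dots,y_t\in\{0,1\}^\mu$. They must decide whether $x_i\wedge y_i\ne0$ for some $i$. Alice forms $D_A\subseteq D$ by keeping the edge of $M_i$ at $v\in B_i$ exactly when $\mathrm{Enc}(x_i)_v=1$. Bob forms $D_B$ from his strings in the same way.

A public circuit has inputs $e\in\{0,1\}^t$, $x,y\in\{0,1\}^\mu$, $\alpha\in\{0,1\}^{\mathcal L}$ and $\beta^A,\beta^B\in\{0,1\}^{\mathcal R}$. It accepts if $x\wedge y\ne0$, the vector $e$ is the $i$th unit vector for some $i$, and
$$\alpha=\mathbf 1_{A_i},\qquad \beta^A=\mathbf 1_{B_i}\wedge\mathrm{Enc}(x),\qquad \beta^B=\mathbf 1_{B_i}\wedge\mathrm{Enc}(y).$$
Computing $\mathbf 1_{A_i}$ and $\mathbf 1_{B_i}$ from $e$ takes $O(tN)=O(\nu)$ gates, because all $t$ copies share one table. So the circuit has size $\nu\,\mathrm{polylog}\,\nu$, and it has at most $5\nu$ inputs. Let $\varphi$ be its formula from Theorem 3.2, with $\sigma=\nu\,\mathrm{polylog}\,\nu$ clauses. By repeating all clauses, we may assume $\sigma\ge\nu$.

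### 3.2 From disjointness to a slot system

A *slot system* is a bipartite graph between *slots* and *demands*, with a literal attached to each slot. An assignment *opens* the slots whose literals are true. The *deficiency* is the least number of unmatched demands, over all assignments and all matchings into open slots. A slot is *private* to a demand if it has no other neighbor.

For each clause of $\varphi$, create a demand with one private slot per literal. Then create $\lceil\sigma/\nu\rceil$ copies of the following *test* for Alice:

- a slot with literal $\alpha_u$ for each $u\in\mathcal L$;
- a demand for each $v\in\mathcal R$, with a private slot whose literal is $\neg\beta^A_v$;
- the edges of $D_A$ between the slots $u$ and the demands $v$.

Create as many tests for Bob, using $\beta^B$ and $D_B$. There are $\Theta(\sigma)$ slots and demands.

**Lemma 3.4.** *The deficiency is zero if the inputs intersect, and $\Omega(\sigma)$ otherwise.*

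*Proof.* Suppose $x_i\wedge y_i\ne0$. Extend the accepted input determined by $(i,x_i,y_i)$ to satisfy $\varphi$. Each clause demand has an open private slot. A test demand whose private slot is closed lies in $B_i$, and its edge of $M_i$ is present. Match it along that edge.

Now suppose the inputs are disjoint, and fix an assignment and a matching that leave $\Delta$ demands unmatched. At most $\Delta$ clauses are violated. So the assignment differs from some accepted input in at most $5C_0\Delta\nu/\sigma$ input coordinates. Let $(i,x,y)$ determine that accepted input. Since $x\wedge y\ne0$, we have $x\ne x_i$ or $y\ne y_i$. By symmetry assume the former.

By Lemma 3.3, at least $\gamma\nu/8$ vertices $v\in B_i$ have $\beta^A_v=1$ in the accepted input and lack their $M_i$-edge in $D_A$. Since $M_i$ is induced, they have no $D_A$-neighbor in $A_i$. Hence every slot adjacent to one of these demands is closed under the accepted input.

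In any one of Alice's tests, each of these demands that is matched therefore uses a distinct coordinate on which the two inputs differ. Summing over her tests gives
$$\Delta\ \ge\ \frac\sigma\nu\Bigl(\frac{\gamma\nu}8-\frac{5C_0\Delta\nu}\sigma\Bigr)=\frac{\gamma\sigma}8-5C_0\Delta .\qquad∎$$

We next bound the number of slots per variable, as in [PY91]. Discard variables with no slot. Replace a variable with $d$ slots by $d$ copies, one for each slot. Join the copies by a bounded-degree multigraph with edge expansion at least one. For each of its edges, add two clauses expressing equality, as demands with private slots.

Deficiency zero is preserved. Also, the number of copies that disagree with their majority is at most the number of violated new clauses. Switching to the majority values closes at most that many original slots. So the deficiency does not decrease. The size is still $\Theta(\sigma)$, and each variable now has $O(1)$ slots.

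### 3.3 From slots to tours

We build a digraph with one vertex for each demand. A variable with $d$ slots gets a *row*
$$\ell,\ g_0,\ a_1,\ b_1,\ g_1,\ \dots,\ a_d,\ b_d,\ g_d,\ r,$$
with arcs in both directions between consecutive vertices. Arrange the rows cyclically. Between consecutive rows, place a junction vertex with arcs from both ends of the previous row and to both ends of the next.

Let $v$ be a demand adjacent to the $j$th slot. If the slot's literal is positive, add $a_j\to v\to b_j$. If it is negative, add $b_j\to v\to a_j$.

To obtain $G$, replace each vertex $v$ by a path $v^{\rm in}v^{\rm mid}v^{\rm out}$ and each arc $u\to v$ by the edge $u^{\rm out}v^{\rm in}$. Then $G$ has $n=\Theta(\sigma)$ vertices. It is connected because every demand has a private slot.

**Lemma 3.5.** *If the deficiency is zero, $G$ is Hamiltonian. If some cyclic order of $V(G)$ has $\Delta$ nonadjacent consecutive pairs, the deficiency is $O(\Delta)$.*

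*Proof.* For the first claim, traverse the rows of true variables rightward and the others leftward. Visit each demand from its matched slot.

For the second, let $F$ be the set of adjacent consecutive pairs. Call a vertex of the digraph *sound* if its three copies have degree two in $F$. At most $2\Delta$ vertices are unsound. Among the arcs that correspond to edges of $F$, a sound vertex has exactly one entering arc and one leaving arc. Two sound vertices cannot form a 2-cycle, since $F$ contains no 6-cycle.

Consider a row whose vertices are all sound. Each $g_j$ has only its two row neighbors, so it is crossed either rightward or leftward. We claim that consecutive separators $g,g'$ are crossed in the same direction. By symmetry, let the slot $a,b$ between them be positive. Then $a$ can be entered only from $g$ or $b$, and $b$ can be left only to $a$ or $g'$.

- If $g\to a$ and $g'\to b$, then $b\to a$ is forced, and $a$ has two entering arcs.
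- If $a\to g$ and $b\to g'$, then $b\to a$ is forced, and $b$ has two leaving arcs.

Both are impossible, which proves the claim.

Set the variable to true if the common direction is rightward, and to false otherwise. In a leftward row, the leaving arc of $a$ goes to $g$, so a positive slot sends no arc to a demand. The same holds for negative slots in rightward rows. Thus only open slots of a sound row send arcs to demands, and each sends at most one.

Assign the other variables arbitrarily. Match each sound demand along its entering arc, provided that arc comes from a sound row. The at most $2\Delta$ other rows have $O(1)$ vertices each, so they send $O(\Delta)$ arcs. Hence $O(\Delta)$ demands remain unmatched. ∎

*Proof of Theorem 1.2.* If the inputs intersect, then $\mathrm{TSP}(G)=n$. Otherwise every cyclic order has more than $\varepsilon_0n$ nonadjacent consecutive pairs, for a constant $\varepsilon_0>0$. Its cost then exceeds $(1+\varepsilon_0)n$, both in the shortest-path metric and in the $(1,2)$-metric of $G$.

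Each vertex pair of $G$ is determined by public information, by Alice's input, or by Bob's input. So a $p$-pass algorithm with $s$ bits gives a protocol with at most $2ps$ bits. Therefore $ps=\Omega(t\mu)\ge tn/\mathrm{polylog}\,n$. Since $t\le N/\gamma$, we have $\log n=\Theta(\log N)$, and thus $t=n^{\Omega(1/\log\log n)}$. ∎

## 4 Ports and hubs

### 4.1 The first pass

The first pass counts the edges and stores a minimum spanning tree $T_0$, by deleting a heaviest edge whenever a cycle appears. Its cost $W$ satisfies $W\le\mathrm{TSP}(G)\le2W$. No optimal tour uses an edge of cost above $W$, so we ignore such edges.

Put $w_s:=(1+\varepsilon)^s\varepsilon W/n$ for $0\le s<s_{\max}$, where the last value is the first to reach $W$. Then $s_{\max}=O(\varepsilon^{-1}\log n)$ and $w_s\le2W$. The *scale* of an edge $e$ is the least $s$ with $c_e\le w_s$.

Walk around the doubled tree $T_0$, and place each vertex at the position in $[0,2W)$ of its first visit. For each $s$, cut this range into intervals of length $\varepsilon w_s$. The nonempty vertex classes are the *ports* of scale $s$. Two vertices of one port are within distance $\varepsilon w_s$ in $T_0$. The number $N_s$ of ports satisfies
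$$N_s\le\min\Bigl\{n,\frac{4W}{\varepsilon w_s}\Bigr\},\qquad\sum_sN_sw_s\le\Lambda W,\qquad\text{where }\Lambda:=\frac{4s_{\max}}\varepsilon.\tag{1}$$

Choose a representative vertex in each port. An input edge of scale $s$ whose ends lie in different scale-$s$ ports $p,q$ *induces* the *port edge* $pq$. This edge joins the two representatives and has cost $w_s$. We keep one copy of each port edge.

We store a port edge by storing one input edge that induces it. Together with $T_0$, that input edge gives a walk of length at most $(1+2\varepsilon)w_s$ between the representatives. So for a stored set $Y$ of port edges, each tour of $T_0+Y$ gives a tour of $G$ at a loss of at most $1+2\varepsilon$.

**Lemma 4.1.** *The tree $T_0$ and the port edges contain a tour of cost at most $(1+6\varepsilon)\mathrm{TSP}(G)$.*

*Proof.* Take an optimal tour of $G$ with at most $2n$ edges. Replace each edge $e$ of scale $s$ by two tree paths and its port edge, if it has one. The new walk costs at most $(1+2\varepsilon)w_s$, and $w_s\le(1+\varepsilon)c_e+w_0$. Since $2nw_0=2\varepsilon W$, the total is at most $(1+2\varepsilon)(1+3\varepsilon)\mathrm{TSP}(G)$. ∎

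### 4.2 The second pass

Put $\pi:=\varepsilon/(2\Lambda)$ and $k:=\lceil C_1\pi^{-1}\log n\rceil$, for a large constant $C_1$. Mark each port independently with probability $\pi$. Initially each marked port forms its own *class*.

During the pass, each port stores the edges to its first $k$ distinct neighbors. When its list is full, the port $p$ becomes *heavy* and chooses a marked port $d(p)$ from the list.

A port edge $pq$ is *late* if an input edge inducing it arrives when $p$ and $q$ are both already heavy. If $d(p)$ and $d(q)$ are then in different classes, we merge the classes, store $pq$, and add the path $d(p),p,q,d(q)$ to the *backbone* $\mathcal B$.

After the pass, each class that contains some $d(p)$ is a *hub*. Write $h(p)$ for the hub containing $d(p)$, and $b_s$ for the number of hubs of scale $s$. Let $Y_0$ be the set of stored port edges.

A port edge $pq$ is *dense* if both ends are heavy and $h(p)=h(q)$. Every port edge outside $Y_0$ is late, and every late edge is dense.

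**Lemma 4.2.** *With high probability, every heavy port finds a marked neighbor, $\sum_sb_sw_s\le\varepsilon W$, and $c(\mathcal B)\le3\varepsilon W$.*

*Proof.* The lists do not depend on the marks. So a given full list has no marked port with probability at most $n^{-C_1}$. A scale with $N_s<k$ has no heavy port. On any other scale, a Chernoff bound shows that at most $2\pi N_s$ ports are marked, with high probability. This number bounds both the hubs and the merges. Now apply (1). ∎

The algorithm can check these conclusions, and it returns the doubled tree if they fail. From now on we assume they hold.

### 4.3 The hub graph

For a set $Y\supseteq Y_0$ of port edges, define $K(Y)$ by adding the following to $T_0+Y$:

- a new vertex for each hub;
- a zero-cost *anchor* from each hub to the representative of one port in its class;
- a *spoke* of cost $w_s$ from each heavy port $p$ of scale $s$ to $h(p)$.

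Hubs are adjacent only to vertices of $V$. Since $w_s\ge\varepsilon W/n$, there are at most $n$ hubs.

**Lemma 4.3.** $\mathrm{TSP}(T_0+Y)\le\mathrm{TSP}(K(Y))+6\varepsilon W$.

*Proof.* Take a tour of $K(Y)$ and contract the anchors. Replace each spoke at $p$ by the edge from $p$ to $d(p)$, followed by a backbone path to the anchored port. Delete pairs of the added backbone edges until each occurs at most twice. The cost grows by at most $2c(\mathcal B)$. ∎

For the analysis, let $C$ be the tour of Lemma 4.1 together with two copies of every anchor. Then $c(C)\le4W$. Let $\mathrm{miss}(Y)$ be the cost of the edges of $C$ that are absent from $K(Y)$. All of them are dense. Replacing each by its two spokes gives our first bound:
$$\mathrm{TSP}(K(Y))\le c(C)+\mathrm{miss}(Y).\tag{2}$$

## 5 Rounding a discounted cover

### 5.1 Replacing pairs of spokes

A dense edge costs half as much as its two spokes. The next lemma makes many such replacements at once while keeping the tour connected.

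Let $F$ be a tour of $K(Y')$, for any set $Y'\supseteq Y_0$ of port edges, and let $s$ be a scale with $b_s\ge1$. Cut an Euler circuit of $F$ at every visit to a hub of scale $s$. Each resulting *segment* has at least one interior vertex.

Give each segment a direction and a label in $\{1,\dots,L\}$. Each scale-$s$ spoke of $F$ is the first or last edge of exactly one segment. Its *type* is $(j,\mathrm{first})$ or $(j,\mathrm{last})$, where $j$ is the label of that segment.

A *link* consists of a spoke of type $(j,\mathrm{last})$ at a port $p$ and a spoke of type $(j+1,\mathrm{first})$ at a port $q$, where $pq$ is dense.

**Lemma 5.1.** *Given $\nu$ disjoint links, replace each by its port edge. After adding some scale-$s$ spokes, we obtain a tour of cost at most $c(F)-(\nu-2b_s)w_s$.*

*Proof.* The two spokes of a link share their hub. So each replacement keeps all degrees even and saves $w_s$.

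The links join the segments into chains. Labels increase along a chain, so no chain is cyclic. The first segment of each chain keeps its first edge. Hence every vertex is still connected to a hub of scale $s$, and there are at most $b_s$ components.

Restoring all removed spokes would reconnect the graph, so fewer than $b_s$ of them suffice. Add each of those twice. ∎

### 5.2 The discounted LP

Set
$$\kappa:=\varepsilon/\Lambda,\qquad\lambda:=\kappa/(4L),\qquad\theta:=\varepsilon^2\kappa\lambda^2/2 .$$
Thus $1/\theta=\mathrm{poly}(\varepsilon^{-1}\log n)$. Our LP has a variable $x_e\ge0$ for each edge of $K(Y)$ and a variable $0\le y_e\le\theta$ for each dense edge of $Y$:
$$\Phi(Y):=\min\Bigl\{\tfrac32\,c\cdot x+c\cdot y\ :\ x+y\text{ is a fractional cover of }K(Y)\Bigr\}.$$
Doubling $T_0$ and the anchors shows that $\Phi(Y)\le3W$. Enlarging $Y$ cannot increase $\Phi(Y)$.

**Theorem 5.2 (Rounding).** $\mathrm{TSP}(K(Y))\le\Phi(Y)+10\varepsilon W$.

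*Proof.* Take an optimal pair $(x,y)$. For a port $p$, write $y_p:=\sum_qy_{pq}$.

*Removing small degrees.* While some port has $0<y_p<\kappa$, move the $y$-values of its edges to $x$. Each port is treated at most once. By (1), the objective grows by at most $\kappa\Lambda W=\varepsilon W$. Afterwards each $y_p$ is zero or at least $\kappa$, and $c\cdot y\le4W$.

*Choosing a tree.* Replace each $y$-edge $e=pq$ by new copies of the spokes at $p$ and $q$, each with value $y_e$. These two spokes form a path from $p$ to $q$, so together with $x$ they still give a fractional cover. Replace every edge by two opposite arcs, each with half of its value, and choose a root in $V$. By (F1), these capacities dominate a convex combination $z$ of arborescences.

Regard the arcs as distinct undirected edges, and draw a spanning tree from $z$ using (F2). There are three kinds of arcs.

- The arcs that come from $x$ have expected cost at most $c\cdot x$.
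- The new arcs that enter a hub have total $z$-value at most one per hub. Their expected cost is at most $\sum_sb_sw_s\le\varepsilon W$.
- The new arcs that leave a hub are the *candidates*. There is one candidate $a$ for each end of each $y$-edge $e$, and $z_a\le y_e/2$.

If the tree omits a candidate $a$, add it independently with probability $(y_e/2-z_a)/(1-z_a)$. Call the candidates now present *stubs*. Each candidate is a stub with probability exactly $y_e/2$, so the stubs have expected cost $c\cdot y$. The independent additions multiply each covariance by a nonnegative number. Hence the stub indicators have pairwise nonpositive covariances.

*Correcting parity.* Apply (F3) to the original cover $x+y$ and the odd-degree vertices of the chosen edges. This gives a tour $F$ of $K(Y)$ that contains all stubs, with
$$\mathbb E\,c(F)\le\tfrac32\,c\cdot x+\tfrac32\,c\cdot y+\varepsilon W.\tag{3}$$
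It remains to save almost $c\cdot y/2$ by linking stubs.

*Giving types to the stubs.* Process the scales that have hubs, one at a time. Lemma 5.1 changes only spokes of its own scale, so the stubs of scale $s$ are intact when their turn comes. Give the segments of the current tour independent uniform directions and labels.

Condition on all earlier choices. Each stub has a uniform type among the $2L$ types. Stubs in different segments have independent types, and two stubs in one segment have different types. So, for a fixed type $\tau$, the unconditional events "$a$ is a stub of type $\tau$" have probability $y_e/(4L)$ and pairwise nonpositive covariances.

Consider only ports of scale $s$ with $y_p>0$. Let $r_{p,\tau}$ count the stubs of type $\tau$ at $p$, and put $\lambda_p:=y_p/(4L)\ge\lambda$. For all coefficients $\beta_q\ge0$, we obtain
$$\mathbb E\,r_{p,\tau}=\lambda_p,\qquad\mathrm{Var}\Bigl(\sum_q\beta_qr_{q,\tau}\Bigr)\le\sum_q\beta_q^2\lambda_q.\tag{4}$$

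*Finding links.* Fix $j<L$. Write $r_p$ for the count of type $(j,\mathrm{last})$ and $r'_q$ for the count of type $(j+1,\mathrm{first})$. For ordered pairs of ports, define
$$g_{pq}:=\frac{y_{pq}}{4L}\cdot\frac{r_p}{\lambda_p}\cdot\frac{r'_q}{\lambda_q}.$$
Row $p$ of this matrix has sum $r_pD_p$, where
$$D_p:=\sum_q\frac{y_{pq}}{y_p}\cdot\frac{r'_q}{\lambda_q}.$$
Similarly, column $q$ has sum $r'_qD'_q$.

By (4), $\mathbb E D_p=1$. Since $y_{pq}/y_p\le\theta/\kappa$, the same bound gives
$$\mathrm{Var}\,D_p\le\frac{\theta}{\kappa\lambda},\qquad\mathbb E\,r_p^2\le\lambda_p^2+\lambda_p\le\frac{2\lambda_p^2}{\lambda}.$$
The Cauchy–Schwarz inequality and the choice of $\theta$ yield
$$\mathbb E\bigl[r_p|D_p-1|\bigr]\le\lambda_p\sqrt{2\theta/(\kappa\lambda^2)}=\varepsilon\lambda_p .$$
The same estimate holds for the columns.

Scale down every row whose sum exceeds $r_p$, and then every column whose sum exceeds $r'_q$. The result is a fractional $b$-matching with capacities $r$ and $r'$, supported on dense edges of $Y$. Its value is at least
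$$\sum_pr_p-\sum_pr_p|D_p-1|-\sum_qr'_q|D'_q-1|,$$
which has expectation at least $(1-2\varepsilon)\sum_p\lambda_p$. By (F4), there are at least that many disjoint links whose port edges lie in $Y$.

Links for different $j$ use different types. So the expected total number of links at scale $s$ is at least
$$(L-1)(1-2\varepsilon)\sum_p\frac{y_p}{4L}\ \ge\ \frac{1-3\varepsilon}2\sum_{e\text{ of scale }s}y_e .$$

*The final cost.* Over all scales, Lemma 5.1 saves at least $(1-3\varepsilon)\,c\cdot y/2-2\varepsilon W$ in expectation. By (3), the final tour has expected cost at most
$$\tfrac32\,c\cdot x+c\cdot y+\tfrac32\varepsilon\,c\cdot y+3\varepsilon W\le\Phi(Y)+10\varepsilon W.\qquad∎$$

### 5.3 Short dual solutions

Let $u$ assign nonnegative weights to nontrivial vertex sets of the hub graph, and let $|u|$ be the total weight. The *load* $\ell_u(e)$ of a vertex pair $e$ is the weight of the sets that separate it. Loads satisfy the triangle inequality. Every tour crosses each cut at least twice, so its total load is at least $2|u|$.

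Call $u$ *feasible for $Y$* if $\ell_u(e)\le\frac32c_e$ on every edge of $K(Y)$. By LP duality, $\Phi(Y)$ is the maximum, over feasible $u$, of
$$\mathrm{val}_Y(u):=2|u|-\theta\sum_{e\in Y\text{ dense}}\max\{0,\ \ell_u(e)-c_e\}.$$
Doubling $T_0$ and the anchors shows that a feasible $u$ has $2|u|\le3W$.

Let $\mathcal U$ contain the weightings with laminar support, weights that are multiples of $\varepsilon W/n$, and $2|u|\le3W$. A laminar family on at most $2n$ points has at most $4n$ sets, and they are intervals in a suitable order of the points. So each member of $\mathcal U$ has a description of $O(n\log n)$ bits.

A dense edge $e$ is *overloaded* by $u$ if $\ell_u(e)>(1+\varepsilon)c_e$.

**Lemma 5.3.** *Let $u$ maximize $\mathrm{val}_Y$ among the feasible members of $\mathcal U$. Then:*

1. $2|u|\ge\Phi(Y)-8\varepsilon W$;
2. *every dense edge, stored or not, has $\ell_u(e)\le3c_e$;*
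3. *at most $Q:=3n/(\theta\varepsilon^2)$ dense edges of $Y$ are overloaded.*

*Proof.* For (1), we may assume that all weighted sets avoid a fixed vertex. Suppose two of them intersect and neither contains the other. Moving equal weight from both to their union and their intersection preserves $|u|$ and increases no load. It strictly increases $\sum_Su_S|S|^2$. Thus an optimal dual solution that maximizes this sum is laminar. Rounding its weights down preserves feasibility and loses at most $2\cdot4n\cdot\varepsilon W/n$.

Claim (2) follows from the triangle inequality along the two spokes of $e$.

For (3), note that $\mathrm{val}_Y(u)\ge\mathrm{val}_Y(0)=0$, so the subtracted term is at most $3W$. Each overloaded edge of $Y$ contributes at least $\theta\varepsilon w_0=\theta\varepsilon^2W/n$ to that term. ∎

## 6 Algorithm and analysis

Fix an integer $2\le f\le n$ and a large constant $C_2$. Put
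$$R:=\Bigl\lceil\frac{\log m}{\varepsilon\log f}\Bigr\rceil,\qquad M:=\Bigl\lceil\frac{C_2f}{\varepsilon}(n+Q)\log n\Bigr\rceil .$$

**Algorithm 1.**

1. In one pass, compute $T_0$ and the ports.
2. In one pass, compute the hubs and $Y_0$.
3. For $t=1,\dots,R$:
   - Give each input edge the weight $f^j$, where $j$ counts the earlier rounds in which it was violated.
   - In one pass, draw $M$ independent input edges in proportion to these weights. Add their port edges to $Y_{t-1}$ to obtain $Y_t$.
   - Compute the solution $u_t$ of Lemma 5.3 for $Y_t$. Store it with the set $Z_t$ of dense edges of $Y_t$ that it overloads.
   - An input edge is *violated* in round $t$ if it induces a dense edge that is overloaded by $u_t$ and is not in $Z_t$.
4. Find an optimal tour of $T_0+Y_R$ and return the corresponding tour of $G$.

### 6.1 Accuracy

**Lemma 6.1.** *With high probability, each input edge is violated in at most $3\varepsilon R$ rounds.*

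*Proof.* Condition on everything before round $t$. Each pair $(u,Z)$, with $u\in\mathcal U$ and $Z$ a set of at most $Q$ port edges, defines a set of violated input edges. There are $\exp(O((n+Q)\log n))$ such pairs.

If one of these sets carries more than a fraction $\varepsilon/f$ of the current weight, the sample misses it with probability at most $e^{-\varepsilon M/f}$. By a union bound over pairs and rounds, with high probability no such set is missed.

The sample does miss the set defined by $(u_t,Z_t)$, because every overloaded dense edge of $Y_t$ lies in $Z_t$. So that set carries at most a fraction $\varepsilon/f$ of the weight. The total weight therefore grows by a factor of at most $1+\varepsilon$ per round.

An edge violated $j$ times satisfies $f^j\le me^{\varepsilon R}$. Hence $j\le\varepsilon R+\varepsilon R/\log2\le3\varepsilon R$. ∎

**Lemma 6.2.** *On the event of Lemma 6.1,*
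$$\Phi(Y_R)\le\tfrac32\,c(C)-\tfrac12\,\mathrm{miss}(Y_R)+48\varepsilon W .$$

*Proof.* For each port edge of $C$, fix an input edge that induces it. Let $v_t$ be the cost of the edges of $C$ whose input edges are violated in round $t$. By averaging, some $t$ has $v_t\le3\varepsilon\,c(C)$.

Consider an edge $e$ of $C$. If it lies in $K(Y_t)$, it also lies in $K(Y_R)$, and its load under $u_t$ is at most $\frac32c_e$. Otherwise it is dense and outside $Z_t$. Then either its load is at most $(1+\varepsilon)c_e$, or it is counted in $v_t$ and its load is at most $3c_e$. Summing over $C$ gives
$$2|u_t|\le\tfrac32\bigl(c(C)-\mathrm{miss}(Y_R)\bigr)+(1+\varepsilon)\,\mathrm{miss}(Y_R)+9\varepsilon\,c(C).$$
Now use $\mathrm{miss}(Y_R)\le c(C)\le4W$ and $\Phi(Y_R)\le\Phi(Y_t)\le2|u_t|+8\varepsilon W$. ∎

Theorem 5.2 and Lemma 6.2 give our second bound:
$$\mathrm{TSP}(K(Y_R))\le\tfrac32\,c(C)-\tfrac12\,\mathrm{miss}(Y_R)+58\varepsilon W.\tag{5}$$
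Add one third of (2) to two thirds of (5). The terms with $\mathrm{miss}(Y_R)$ cancel, leaving
$$\mathrm{TSP}(K(Y_R))\le\tfrac43\,c(C)+39\varepsilon W.$$
By Lemmas 4.1 and 4.3, the returned tour costs at most $(4/3+O(\varepsilon))\,\mathrm{TSP}(G)$.

### 6.2 Passes, memory, and running time

The algorithm makes $R+2$ passes. It stores $O(ns_{\max}k+RM)$ edges and the $R$ pairs $(u_t,Z_t)$.

The weight of an arriving edge is recomputed from these pairs, so no table indexed by all input edges is needed. Each of the $M$ samples is kept in a reservoir of size one. An arriving edge replaces it with probability equal to its weight divided by the weight seen so far. All numbers occupy $\mathrm{poly}(\varepsilon^{-1}\log n)$ words.

We find $u_t$ by enumerating $\mathcal U$. We find the final tour by enumerating multisets of at most $2n$ stored edges. Both searches take exponential time, but they hold only one candidate and the best one found so far. The total space is $fn\,\mathrm{poly}(\varepsilon^{-1}\log n)$ words.

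*Proof of Theorem 1.1.* Section 6.1 gives the approximation after rescaling $\varepsilon$. The choice $f=2$ gives $R=O(\varepsilon^{-1}\log n)$, and $f=\lceil n^{1/r}\rceil$ gives $R=O(r/\varepsilon)$. The output is a tour of $G$ on every run. ∎

### 6.3 Limitations and open questions

We do not determine the best semi-streaming ratio. The constant $\varepsilon_0$ comes from a proof system and is very small. If Theorem 5.2 held with a constant coefficient $\alpha>1$ in place of $3/2$, the same argument would give ratio $2-1/\alpha+\varepsilon$. Any improvement in that coefficient would therefore go below the Held–Karp integrality gap.

Our algorithms take exponential time, and the polynomial in the space bound has high degree. The space needed for factor $1+\varepsilon$ also remains open between $n^{1+\Omega(1/\log\log n)}$ and $o(n^2)$. Section 3 works with any graph that has many linear-size induced matchings, so denser constructions would raise the lower bound directly.

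## A Two passes in subquadratic space

With more space, we can store enough edges to link almost all spokes that arise from the optimal tour itself.

A subset $E'$ of an edge set $E$ is a *$\Delta$-cover* if the following holds for all vertex sets $A,B$, which may overlap. If no edge of $E'$ joins $A$ to $B$, then some set of at most $\Delta$ vertices meets every edge of $E$ that does. A union of covers of several edge sets covers their union, with the parameters added.

### A.1 Covers preserve the tour

**Lemma A.1.** *Suppose $Y\supseteq Y_0$ contains a $\Delta_s$-cover of the late edges of each scale $s$. Then*
$$\mathrm{TSP}(K(Y))\le(1+5\varepsilon)\,c(C)+3\varepsilon W+L^2\sum_s\Delta_sw_s .$$

*Proof.* Start with $C$ and treat the scales one at a time. Let $O$ be the multiset of its scale-$s$ edges outside $Y$. These edges are late. Skip the scale if $O$ is empty; otherwise $b_s\ge1$.

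Call a port *busy* if it meets more than $L$ edges of $O$. There are at most $2\varepsilon|O|$ busy ports. Replace each edge of $O$ that has a busy end by its two spokes. Then delete pairs of spokes until each busy port has at most two. Each replaced edge leaves at most one spoke at a port that is not busy, so the cost grows by at most $4\varepsilon|O|w_s$. The remaining multiset $O'\subseteq O$ has maximum degree at most $L$.

Take an Euler circuit of the current tour, and route each edge of $O'$ through its hub. This adds $|O'|w_s$. Cut the circuit into segments, keep its direction, and label consecutive segments $1,\dots,L$ cyclically, with a random initial label.

Each edge of $O'$ now leads from one segment to the next. For some initial label, all but $\varepsilon|O'|+1$ of them lead from a label $j<L$ to the label $j+1$. Let $O_j$ be the directed multiset of those edges for a given $j$.

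Form a bipartite graph on two copies of the ports, using the edges of the $\Delta_s$-cover in both directions. Give the two sides the out-degrees and the in-degrees of $O_j$ as capacities.

Take any vertex cover of this graph, and let $A,B$ be its complements on the two sides. No edge of the $\Delta_s$-cover joins $A$ to $B$. So at most $L\Delta_s$ edges of $O_j$ go from $A$ to $B$, and the vertex cover has capacity at least $|O_j|-L\Delta_s$. By (F4), there are that many disjoint links whose port edges lie in $Y$.

Summing over $j$ gives at least $(1-\varepsilon)|O'|-1-L^2\Delta_s$ links. After applying Lemma 5.1, the total increase at this scale is at most $(5\varepsilon|O|+3b_s+L^2\Delta_s)w_s$. Sum over the scales and use Lemma 4.2. ∎

### A.2 Computing covers in the second pass

The next lemma is a form of the regularity construction in [ABKL23].

**Lemma A.2.** *For fixed $\delta>0$ and large $n$, every graph on at most $n$ vertices has a $\delta n$-cover with at most $\delta n^2$ edges.*

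*Proof.* Pad the graph to $n$ vertices and put $\eta:=\delta/10$. The regularity lemma [Sze78] gives an $\eta$-regular partition with an exceptional set and a bounded number of equal parts $V_i$, at least $1/\eta$ of them.

Keep the edges that touch the exceptional set, lie inside a part, lie in an irregular pair, or lie in a pair of density below $2\eta$. There are at most $4\eta n^2$ of these. Keep each other edge with probability $\eta$.

In a regular pair of density at least $2\eta$, any two subsets of relative size at least $\eta$ span $\Omega(n^2)$ edges. There are at most $4^n$ such pairs of subsets. So some outcome keeps at most $\eta n^2$ sampled edges and hits every such pair of subsets.

Suppose no kept edge joins $A$ to $B$. Then every edge from $A\cap V_i$ to $B\cap V_j$ has $|A\cap V_i|<\eta|V_i|$ or $|B\cap V_j|<\eta|V_j|$. These small intersections contain at most $2\eta n$ vertices in total, and they meet every such edge. ∎

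*Proof of Theorem 1.3.* Run the two passes of Section 4. During the second, also process the late edges as follows.

Fix a small $\beta>0$. By (1), $N_s\le4n\varepsilon^{-2}(1+\varepsilon)^{-s}$. So some $s_0=O(\varepsilon^{-1}\log(1/(\varepsilon\beta)))$ satisfies $\sum_{s\ge s_0}N_s^2\le\beta n^2$. For these scales, store all late edges in adjacency matrices, so that $\Delta_s=0$.

Collect the late edges of the scales $s<s_0$ in a buffer of $\beta n^2$ edges. Whenever it fills, and at the end of the pass, retain the cover of Lemma A.2 for each scale and empty the buffer. This happens at most $1/\beta$ times, so $\Delta_s=\delta n/\beta$ is valid for these scales.

Choose the constant $\delta$ so that
$$s_0\delta/\beta\le\beta\qquad\text{and}\qquad L^2\,\frac{\delta n}\beta\sum_{s<s_0}w_s\le\varepsilon W .$$
This is possible because $nw_s/W$ is bounded by a constant for $s<s_0$.

Let $Y$ consist of $Y_0$ and all retained edges. By Lemmas A.1, 4.1 and 4.3, the graph $T_0+Y$ has a tour of cost $(1+O(\varepsilon))\mathrm{TSP}(G)$. Find an optimal tour of this graph by enumeration and shortcut it to a cyclic order. Each port edge corresponds to a walk in $G$ of at most $1+2\varepsilon$ times its cost, so the order has the required cost.

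For the retained covers, the inducing input edges need not be stored. The buffer and the covers contain at most $2\beta n^2$ elements from a universe of size $s_0n^2$. Encoding the gaps in sorted order takes $O(\beta\log(s_0/\beta)\,n^2)$ bits. Each cover can be found by enumerating subsets of the buffer within the same space. All other data take $\widetilde O(n)$ bits. Letting $\beta$ tend to zero sufficiently slowly with $n$ gives $o(n^2)$ bits. ∎
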